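\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{ex}{Example}[section]
\newcommand{\V}{\mathcal V}
\newcommand{\A}{\mathcal A}
\newcommand{\Hel}{\mathsf H}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\eps}{\varepsilon}

\title{\sc On approximate validation of models: Sharp tests and confidence bounds for the contamination level.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A model can be regarded as approximately valid when the data follow it except for a small fraction of contamination. We determine, up to constant factors, what a sample of size $n$ can reveal about this hypothesis. On the real line we construct a lower confidence bound for the contamination level that is valid for every distribution and has no tuning parameter. It recovers the evidence of contamination carried by any union of $k$ intervals, simultaneously for all $k$, with an error whose order no valid bound can improve. This error vanishes as long as $k=o(n\log n)$. For discrete models we find the smallest detectable total variation distance from a contamination neighbourhood, for each individual model and sample size. The formula also covers total variation and Rieder neighbourhoods. In particular, at a fixed contamination level, detecting a distance $\rho$ for models on $k$ cells takes of the order of $k/(\rho\log k)+k/(\rho^2\log^3k)$ observations.
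\end{abstract}

\section{Introduction}

Models are seldom exactly true, so a consistent test of fit will reject almost any of them once the sample is large (Berkson, 1938). The remedy of Hodges and Lehmann (1954) is to admit into the null hypothesis the distributions that differ from the model in an immaterial way. An easily interpreted choice is the contamination neighbourhood of Huber (1964),
$$\V_\alpha(P_0)=\{(1-\alpha)P_0+\alpha Q:\ Q\text{ a probability}\}.$$
The least level at which the generator $P$ of the data enters this set,
\begin{equation}\label{index}
\alpha^*=\min\{\alpha:P\in\V_\alpha(P_0)\}=\sup_{P_0(A)>0}\Big(1-\frac{P(A)}{P_0(A)}\Big),
\end{equation}
is the index of fit of Rudas, Clogg and Lindsay (1994).

Del Barrio, Inouzhe and Matr\'an (2020) test the hypothesis $P\in\V_\alpha(P_0)$, and estimate $\alpha^*$, through the Kolmogorov distance between $P_0$ and the trimmings of the empirical law. That distance only compares half-lines, and their estimator of $\alpha^*$ converges slowly. Noting that finite unions of intervals suffice in (\ref{index}), they give a Bonferroni bound based on single intervals and leave the Kuiper distance for future work. Behind their proposals lie two basic questions. How much contamination can be certified from $n$ observations? How far from $\V_\alpha(P_0)$ must $P$ be for this to be detected? We answer both, logarithmic factors included.

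For the first question, let $P_0$ be a continuous law on the line, and let $\A(k,w)$ be the class of unions of at most $k$ intervals with $P_0(A)\le w$. Put
\begin{equation}\label{Gamma}
\Gamma_n(k,w)=\frac{\log^2(e/w)}{\log^{3/2}(ek/w)}\sqrt{\frac{kw}n}+\frac{k}{n\log n}\log^2\Big(e+\frac{n\log n}k\Big).
\end{equation}
We construct a statistic $\hat\alpha$ such that, whatever $P$ is, with a prescribed probability
$$\hat\alpha\le\alpha^*\quad\text{and}\quad(1-\hat\alpha)P_0(A)-P(A)\le C\,\Gamma_n(k,w)\ \text{ for all }k,\ w\text{ and }A\in\A(k,w).$$
We also show that no valid bound has a worst-case error of smaller order than $\min\{w,\Gamma_n(k,w)\}$, even if it is designed for a single pair $(k,w)$. Thus adaptation costs only a constant. The result reaches sets made of more than $n$ intervals. Uniform deviation bounds for the empirical measure say nothing about such sets, since $n+1$ intervals can cover everything but the sample.

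Lower bounds for $\alpha^*$ are the only informative ones without assumptions (Donoho, 1988). They have been studied in multiple testing by Genovese and Wasserman (2004), Meinshausen and Rice (2006) and Patra and Sen (2016). Inouzhe (2026) treats a two-sample analogue with kernels, and obtains rates under separation or margin conditions. For $k=1$, (\ref{Gamma}) is the familiar calibration of multiscale statistics (D\"umbgen and Spokoiny, 2001; D\"umbgen and Walther, 2008). Unions of $k$ intervals were used for simple null hypotheses by Diakonikolas, Kane and Nikishkin (2015). We know of no earlier sharp result for (\ref{index}) when $k$ is large.

The second question is most demanding when distance means total variation. We solve it for every discrete model. The null hypothesis may in addition be enlarged by a total variation radius $\eps$, which gives the neighbourhoods of Rieder (1977). For $\alpha=\eps=0$ the model-by-model answer goes back to Valiant and Valiant (2017); see also Chhor and Carpentier (2022). For $\alpha=0$ and fixed $\eps$ the problem is essentially that of estimating a total variation distance (Valiant and Valiant, 2011; Jiao, Han and Weissman, 2018). The range in between was studied by Ingster (2001), Canonne et al.\ (2022) and Kania et al.\ (2025). The model-dependent bounds of Canonne et al.\ (their Theorem 1.3) leave polylogarithmic gaps, which our formula removes. For $\alpha>0$ the null is a positivity constraint. In the related problem of testing whether a Gaussian mean lies in an orthant, Blanchard, Carpentier and Gutzeit (2018), following Juditsky and Nemirovski (2002), gave bounds that differ by a factor $\log^{3/2}$ of the dimension.

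Several of our tools have a history. Unbiased estimation of approximating polynomials, and the dual use of priors with matching moments, come from Lepski, Nemirovski and Spokoiny (1999) and Cai and Low (2011). One-sided priors appear in Juditsky and Nemirovski (2002), and priors with unequal constraints in Canonne et al.\ (2022). Fitting Poisson mixtures to counts goes back to Efron and Thisted (1976) and Valiant and Valiant (2011). Our use of Chebyshev polynomials, and the form of the last term in (\ref{Gamma}), are related to the work of Wu and Yang (2019) on support size.

Section 2 links trimming with total variation. Section 3 contains the results on testing and Section 4 the confidence bound. Section 5 draws consequences for the False Discovery Rate (FDR) setting, and Section 6 concludes. The longer proofs are collected in the Appendix.

\section{Trimming and total variation distance}

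The $\alpha$-trimmings of $P$ form the set $R_\alpha(P)$ of probabilities $Q$ with $(1-\alpha)Q\le P$. We measure lack of fit by
$$D_\alpha(P)=\sup_A\{(1-\alpha)P_0(A)-P(A)\},$$
which vanishes exactly when $\alpha\ge\alpha^*$. It is the total variation counterpart of the trimmed Kolmogorov distance.

\begin{prop}
For $0\le\alpha<1$, $\ D_\alpha(P)=d_{TV}(P,\V_\alpha(P_0))=(1-\alpha)\,d_{TV}(P_0,R_\alpha(P))$.
\end{prop}
\begin{proof}
If $p,q$ are densities of $P,P_0$, then $D_\alpha(P)=\int((1-\alpha)q-p)_+$. A density $f\ge(1-\alpha)q$ satisfies $\int(f-p)_+\ge D_\alpha(P)$, with equality if also $f\le\max\{p,(1-\alpha)q\}$. A density $f\le p/(1-\alpha)$ satisfies $\int(q-f)_+\ge D_\alpha(P)/(1-\alpha)$, with equality if also $f\ge\min\{q,p/(1-\alpha)\}$. In both cases the two envelopes have integrals on opposite sides of $1$, so such an $f$ exists.
\end{proof}

\begin{ex}\label{comb}{\em Contamination that half-lines do not see.}\rm\
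Let $P_0=U(0,1)$. Cut $(0,1)$ into $2k$ equal intervals and let $P$ be uniform on every second one. Then $\alpha^*=1$ and $D_\alpha(P)=(1-\alpha)/2$. The Kolmogorov distance is only $1/(2k)$, which is below the usual thresholds of order $n^{-1/2}$ until $n$ is of order $k^2$. By Theorem \ref{bound} below, a multiple of $k/\log k$ observations suffices to certify $\alpha^*\ge0.9$.\hfill$\Box$
\end{ex}

Throughout, the data are $n$ independent observations from $P$, and procedures may be randomized. We write $x_\pm=\max(\pm x,0)$, and $T_m$ for the Chebyshev polynomial of degree $m$. Unless otherwise stated, $c$ and $C$ are positive absolute constants that may change from line to line, and $a\asymp b$ means $ca\le b\le Ca$.

\section{Hypothesis testing}

In this section the sample space is finite or countable, with at least two points. We label it so that $q_1$ is the largest of the probabilities $q_i=P_0\{i\}$. Given $\alpha,\eps\ge0$ with $\alpha+3\eps\le3/4$, consider
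\begin{equation}\label{test}
H_0:D_\alpha(P)\le\eps\qquad\text{vs.}\qquad H_1:D_\alpha(P)\ge\eps+\rho.
\end{equation}
The null is $\V_\alpha(P_0)$ if $\eps=0$, and a total variation ball if $\alpha=0$. Let $\rho_n^*$ be the infimum of the $\rho>0$ for which some test has both error probabilities uniformly at most $1/4$. A majority vote over $m$ independent samples lowers these errors to $e^{-cm}$.

The answer is expressed in expected counts. For a trial value
$$r\ge r_0:=1+\sqrt{n(1-q_1+\alpha+\eps)}$$
of $n\rho$, put
$$B=\min\{r,\max(1,n\alpha+n\eps)\},\quad u=\frac rB,\quad\Lambda=\log(eB),\quad\ell=\log\Big(e+\frac B{n\eps}\Big),$$
with $\ell=\infty$ if $\eps=0$. For $\mu>0$ let
$$L=\log\Big(e+\frac B{u^2\sqrt\mu}\Big),\qquad W=\min\Big\{\Lambda,\max\big(L,\sqrt{L^3/\mu}\big)\Big\},$$
\begin{equation}\label{Psi}
t=\frac1\Lambda+\frac{\sqrt\mu}{L^{3/2}}+\frac1\ell\sqrt{\frac\mu W},\qquad\Psi_r(\mu)=\min\Big\{\mu,\ \Big(\frac{\mu^2}r\Big)^{1/3}+\frac tu\Big\},
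\end{equation}
and $\Psi_r(0)=0$. The proofs show that $\Psi_r(\mu)$ is the deficit that can be hidden in a cell where the null requires an expected count of at least $\mu$. Finally, set
$$\mu_i=n(1-\alpha)q_i,\qquad\Sigma(r)=\sum_{i\ge2}\Psi_r(\mu_i).$$

\begin{theorem}\label{local}
For every model $P_0$, every $n\ge1$ and all $\alpha,\eps\ge0$ with $\alpha+3\eps\le3/4$,
$$\rho_n^*\asymp\frac1n\inf_{r\ge r_0}\{r+\Sigma(r)\}.$$
\end{theorem}

The theorem rests on two bounds, proved in the Appendix.

\begin{prop}\label{upper}
For every $r\ge r_0$, $\ n\rho_n^*\le C(r+\Sigma(r))$.
\end{prop}
\begin{prop}\label{lower}
We have $n\rho_n^*\ge cr_0$ and, for every $r\ge r_0$, $\ n\rho_n^*\ge c\min\{r,\Sigma(r)\}$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{local}]
Let $R$ be the infimum. Proposition \ref{upper} gives $n\rho_n^*\le CR$. If $R\le2r_0$, use the first bound in Proposition \ref{lower}. Otherwise $r=R/2$ is admissible and $\Sigma(r)\ge R/2$, so the second bound applies.
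\end{proof}

In applications it is enough to find one $r\ge r_0$ with $\Sigma(r)\asymp r$, for then $n\rho_n^*\asymp r$. Note that $\mu_i\le r^2$ for $i\ge2$. For $\mu\le r^2$ we have $(\mu^2/r)^{1/3}\le\sqrt\mu$ and $t\le1+2\sqrt\mu$. It follows that
\begin{equation}\label{facts}
\Psi_r(\mu)\le4\sqrt\mu,\qquad\text{and}\qquad\Psi_r(\mu)\asymp\min\{\mu,(\mu^2/r)^{1/3}\}\ \text{ if }B=1.
\end{equation}
(For the second claim, $(1+2\sqrt\mu)/r\le3(\mu^2/r)^{1/3}$ when $\mu\ge1/r$.) The case $B=1$ gives back the truncated $2/3$-norm of Valiant and Valiant (2017). For contamination neighbourhoods the last term of $t$ vanishes, and we obtain the following sample sizes.

\begin{cor}\label{worst}
Let $\eps=0$, $\alpha\le3/4$, $k\ge2$ and $0<\rho\le c$, and put $z=\min(1,\alpha/\rho)$. The least $n$ for which (\ref{test}) can be solved for every model on $k$ points is of order
$$N(\rho)=\frac{\sqrt k}{\rho^2}+\frac{kz}{\rho\log(e+kz^2)}+\frac{kz^2}{\rho^2\log^3(e+\sqrt k\,z^2)}.$$
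The uniform model requires this many observations.
\end{cor}
\begin{proof}
Changing $\rho$ by a constant factor changes $N$ by at most a constant factor, and $\rho_n^*$ is nonincreasing in $n$. So it suffices to take $\rho\le1$ and $n=\lceil N(\rho)\rceil$, and to show that $\rho_n^*\le C\rho$ for all models and $\rho_n^*\ge c\rho$ for the uniform one. Let $r=3n\rho\ge r_0$ and $\mu=n(1-\alpha)/k$.

The function $\Psi_r$ is nondecreasing, and multiplying $\mu$ by $a\ge1$ divides $L$ by at most $1+\log a$. Hence $\Psi_r(a\mu)\le C(1+a)\Psi_r(\mu)$ for all $a\geq0$, and $\Sigma(r)\le Ck\Psi_r(\mu)$ for every model. It remains to prove $\Psi_r(\mu)\asymp\rho\mu$.

If $n\alpha\le1$, then $z/\rho\le1/(n\rho^2)\le k^{-1/2}$. So $n\asymp\sqrt k/\rho^2$ and (\ref{facts}) applies. If $n\alpha>1$, then $u\asymp1/z$, $\Lambda\asymp\log(e+n\rho z)$, $L\asymp\log(e+\sqrt{nk}\,\rho z^3)$ and
$$\frac{(\mu^2/r)^{1/3}+t/u}{\rho\mu}\asymp\Big(\frac k{n^2\rho^4}\Big)^{1/3}+\frac{kz}{n\rho\Lambda}+\Big(\frac{kz^2}{n\rho^2L^3}\Big)^{1/2}.$$
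As $n$ exceeds the first two terms of $N$, we have $L\ge c\log(e+\sqrt kz^2)$ and $\Lambda\ge c\log(e+kz^2)$. The right-hand side is therefore bounded above. It is also bounded below. This is clear if the first term of $N$ is the largest. If the second is, then $n\rho z\le Ckz^2$ and $\Lambda\le C\log(e+kz^2)$. If the third is, then $\sqrt{nk}\,\rho z^3\le Ckz^4$ and $L\le C\log(e+\sqrt kz^2)$.
\end{proof}

For $\rho\le\alpha$ the corollary gives
$$N(\rho)\asymp\frac k{\rho\log k}+\frac k{\rho^2\log^3k}.$$
This is smaller, by a factor of up to $\log^2k$, than the $k/(\rho^2\log k)$ observations needed to estimate a total variation distance. The next example shows how the gain is lost as the null is thickened.

\begin{ex}{\em From contamination to total variation neighbourhoods.}\rm\
Let $P_0$ be uniform on $k$ points, with $k$ large, $\alpha=1/4$ and $k\log k\le n\le k^2$. With $\bar\rho=\sqrt{k/(n\log k)}$,
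$$\rho_n^*\asymp\frac{\bar\rho}{\min\{\log k,\ \log(e+\bar\rho/\eps)\}}.$$
Indeed, let $r$ be $n$ times the right-hand side. Then $u=1$, $\Lambda\asymp L\asymp W\asymp\log k$, and $\min(\ell,\log k)$ has the order of the denominator. The term $(\mu^2/r)^{1/3}$ is negligible, and $\Sigma(r)\asymp kt\asymp r$.\hfill$\Box$
\end{ex}

\section{A confidence bound for the index of fit}

We now return to the real line, where $P_0$ has a continuous distribution function $F_0$ and $P$ is arbitrary. We first describe the bound and state its properties, and then prove its accuracy.

\subsection{The bound and its optimality}

Every interval $I$ contains the preimage under $F_0$ of an open interval of length $P_0(I)$, and the relation $P\in\V_\alpha(P_0)$ passes to the images under $F_0$. After transforming the data by $F_0$, we may thus assume that $P_0=U(0,1)$.

The idea is the following. If $P\in\V_\alpha(P_0)$, the counts in cells of equal length behave like Poisson variables whose means share a known lower bound. This can be checked with a Kolmogorov--Smirnov statistic computed from the counts, even when no single count is suspicious.

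\medskip\noindent{\bf Algorithm for $\hat\alpha$ at confidence level $1-\gamma$:}
\begin{itemize}
\item Draw $\tilde n\sim\Poi(n/2)$. If $\tilde n>n$, return $0$. Otherwise keep the first $\tilde n$ observations.
\item Let $J$ be the least integer with $2^J\ge n\log n$. For integers $0\le j\le J$, $1\le a\le2^{j/2}$ and $0\le b<a$, the grid $(j,a,b)$ consists of the open cells
$$I_i=\big(2^{-j}(b+(i-1)a),\ 2^{-j}(b+ia)\big),\qquad i=1,\dots,K,$$
where $K$ is the largest number of them that fit in $(0,1)$. Let $h=a2^{-j}$ and $\beta=\log(24\cdot8^j/\gamma)$, and let $N_1,\dots,N_K$ be the cell counts.
\item A level $\alpha$ passes on this grid if, with $\mu=(1-\alpha)nh/2$,
\begin{itemize}
\item[(i)] $\sqrt\mu\le\min_i\sqrt{N_i}+\sqrt\beta$, and
\item[(ii)] the empirical law of $N_1,\dots,N_K$ is within Kolmogorov distance $\sqrt{2\beta/K}$ of some mixture of Poisson laws with means at least $\mu$.
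\end{itemize}
\item Return the infimum of the $\alpha\in[0,1]$ that pass on all grids, or $0$ if there is none.
\end{itemize}

Condition (ii) is a linear feasibility problem for the mixing distribution. Recall $\Gamma_n$ from (\ref{Gamma}).

\begin{theorem}\label{bound}
For each $\gamma\in(0,1)$ there is a constant $C_\gamma$ such that, for all $n\ge3$ and all $P$, the following holds with probability at least $1-\gamma$. We have $\hat\alpha\le\alpha^*$ and, simultaneously for all $k\ge1$, $w\in(0,1]$ and $A\in\A(k,w)$,
\begin{equation}\label{oracle}
(1-\hat\alpha)P_0(A)-P(A)\le C_\gamma\min\{w,\Gamma_n(k,w)\}.
\end{equation}
\end{theorem}

\begin{theorem}\label{optimal}
There is an absolute constant $c>0$ such that, for all $n\ge3$, $k\ge1$ and $w\in(0,1]$, no test has both error probabilities at most $1/4$ for $P\in\V_{1/2}(P_0)$ against
$$\tfrac12P_0(A)-P(A)\ge c\min\{w,\Gamma_n(k,w)\}\quad\text{for some }A\in\A(k,w).$$
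\end{theorem}

Theorem \ref{optimal} is proved in the Appendix. Let $\tilde\alpha$ be any statistic with $\tilde\alpha\le\alpha^*$ with probability at least $3/4$ under every $P$, and apply the theorem to the test that rejects when $\tilde\alpha>1/2$. We obtain $P$ and $A\in\A(k,w)$ such that, with probability greater than $1/4$,
$$(1-\tilde\alpha)P_0(A)-P(A)\ge c\min\{w,\Gamma_n(k,w)\}.$$
So the order of (\ref{oracle}) cannot be improved for any $n$, $k$ or $w$.

The choice $w=1$ concerns $\sup_{A\in\A(k,1)}\{(1-\alpha)P_0(A)-P(A)\}$, a trimmed Kuiper distance of order $k$, which increases to $D_\alpha(P)$ as $k\to\infty$. Rejecting $\V_\alpha(P_0)$ when $\hat\alpha>\alpha$ is a test of level $\gamma$. For all $\alpha$ and $k$ at once, it detects values of this distance above $C_\gamma\Gamma_n(k,1)$.

\subsection{Proof of Theorem \ref{bound}}

Constants in this subsection may depend on $\gamma$. We regard the sample as part of an infinite sequence, so that the counts on each grid are independent, with $N_i\sim\Poi(\lambda_i)$ and $\lambda_i=nP(I_i)/2$. There are at most $2^j$ grids of level $j$, and each has $2^{j/2}/3\le K\le2^j$.

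Let $\mathcal E$ be the event that, on every grid,
\begin{itemize}
\item $|\sqrt{N_i}-\sqrt{\lambda_i}|\le\sqrt\beta$ for all $i$, and
\item the empirical law of the counts is within Kolmogorov distance $\sqrt{2\beta/K}$ of $K^{-1}\sum_i\Poi(\lambda_i)$.
\end{itemize}
By the Chernoff bound and $x\log(x/\lambda)-x+\lambda\ge(\sqrt x-\sqrt\lambda)^2$, the first condition fails on a given grid with probability at most $2Ke^{-\beta}$. For the second, apply Hoeffding's inequality to the distribution function and its left limit at the quantiles of orders $1/K,\dots,(K-1)/K$ of the mixture. By monotonicity, the distance exceeds $1/K+\sqrt{\beta/(2K)}\le\sqrt{2\beta/K}$ with probability at most $4Ke^{-\beta}$. Summing over the grids shows that $\mathcal E$ has probability at least $1-\gamma/2$. On $\mathcal E$ the level $\alpha^*$ passes, so $\hat\alpha\le\alpha^*$.

The next lemma shows that a level that passes leaves only small deficits.

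\begin{lemma}\label{key}
On $\mathcal E$, let $\alpha$ pass on a grid of level $j$. Put $x_i=\lambda_i-\mu$, $L=j+1$ and $t=\sqrt{nh}\,L^{-3/2}+1/L$. Then
$$\sum_{i=1}^K\exp\big(c\sqrt{x_{i-}/t}\big)\le CK.$$
\end{lemma}
\begin{proof}
Let $M=tL^2=\sqrt{nhL}+L$. By (i), $\sqrt{\lambda_i}\ge\sqrt\mu-2\sqrt\beta$, so $x_{i-}\le4\sqrt{\mu\beta}\le C_0M$. Let $\pi$ be the empirical law of the $\lambda_i$, and let $\pi'$ be the mixing law in (ii). Both are carried by $[\mu-C_0M,\infty)$. Their Poisson mixtures are at Kolmogorov distance at most $d=2\sqrt{2\beta/K}\le C\sqrt L\,2^{-j/4}$.

Let $N,N'$ follow these two mixtures, and for $0<s<1$ put $Y=(1-s)^N$ and $Y'=(1-s)^{N'}$. Then $EY=\int e^{-s\lambda}d\pi$, and likewise for $Y'$. Both second moments are at most $V=\exp(-2s\mu+s^2\mu+2sC_0M)$. Since $(1-s)^N$ is monotone in $N$,
$$|EY-EY'|\le\int_0^\infty\min(d,V/y^2)\,dy=2\sqrt{dV}.$$
Write $x=\lambda-\mu$ and let $\kappa\in(0,1)$. For $0\le s\le\kappa L/M$ we deduce
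$$\Big|\int e^{-sx}\,d(\pi-\pi')\Big|\le2\sqrt d\,e^{(1+C_0)\kappa L}.$$

Take $m=\lceil\kappa L\rceil$, $s_0=\kappa L/(mM)$ and $Q(x)=T_m(2e^{-s_0x}-1)$. This is a combination of the functions $e^{-ls_0x}$, $0\le l\le m$, whose coefficients have absolute sum $T_m(3)\le6^m$. If $\kappa$ is small enough,
$$\Big|\int Q\,d(\pi-\pi')\Big|\le CL^{1/4}2^{-j/8}\,6^me^{(1+C_0)\kappa L}\le C.$$
As $|Q|\le1$ on $x\ge0$, it follows that $\int_{x<0}Q\,d\pi\le C$. For $-C_0M\le x<0$ we have $s_0|x|\le C_0$, and so
$$Q(x)\ge T_m(1+2s_0|x|)=\cosh\big(2m\operatorname{arcsinh}\sqrt{s_0|x|}\big)\ge\tfrac12\exp\big(cm\sqrt{s_0|x|}\big).$$
Finally, $m^2s_0\ge\kappa^2/t$.
\end{proof}

We use the lemma through the inequality $y^2\le v^2+2v^2e^{y-v}$, valid for $y\ge0$ and $v\ge1$. Suppose that a collection of cells satisfies $\sum\exp(c\sqrt{x_{i-}/t})\le CN$. Taking $v=\log(e+N/m)$, we see that any subcollection of at most $m$ cells satisfies
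\begin{equation}\label{sub}
\sum x_{i-}\le Cmt\log^2(e+N/m).
\end{equation}

We now prove (\ref{oracle}). The bound by $w$ is trivial. Since $\Gamma_n\ge k/(n\log n)$, we may assume that $k\le n\log n$ and that $n$ exceeds a constant depending on $\gamma$. Then $\tilde n\le n$ with probability at least $1-\gamma/2$. We work on this event intersected with $\mathcal E$. By continuity it suffices to bound $n\{(1-\alpha)P_0(A)-P(A)\}$ for each $\alpha$ that passes on all grids.

Let $j_1\le J$ be the largest integer with $2^{j_1}\le\max(k,n/\log n)$. Up to endpoints, we split $A$ into three parts.

\emph{Dyadic cells.} Take the maximal dyadic intervals of level at most $j_1$ contained in $A$. At level $j$ there are at most $m_j=\min(2k,w2^j)$ of them. By (\ref{sub}), their total deficit is at most
$$C\sum_{j\le j_1}m_j\log^2\Big(e+\frac{2^j}{m_j}\Big)\Big\{\frac{\sqrt{n2^{-j}}}{(j+1)^{3/2}}+\frac1{j+1}\Big\}.$$
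The terms coming from the first summand in braces decay geometrically on both sides of $2^j=2k/w$. Their sum is therefore at most
$$C\sqrt{nkw}\,\frac{\log^2(e/w)}{\log^{3/2}(ek/w)}.$$
When $2^j\le n/\log n$, the second summand is at most a constant times the first. The remaining levels have $n/\log n<2^j\le k$, and there the second summand contributes at most $Ckw\log^2(e/w)/\log n\le Ck/\log n$.

\emph{Short cells.} What is left of $A$ consists of at most $2k$ intervals of length at most $2^{-j_1}$. From each we take the largest union of consecutive dyadic intervals of level $J$. This is a cell of a grid $(J,a,b)$, because
$$a\le2^{J-j_1}\le4\log^2n\le2^{J/2}.$$
All grids $(J,a,b)$ with $a\le2^{J-j_1}$ have $nh\le2\log n$, and hence $t\le C/\log n$. Together they contain at most $2^{2J-j_1}\le8(n\log n)^2/k$ cells. Adding the bounds of Lemma \ref{key} over these grids and using (\ref{sub}), the deficit of the short cells is at most
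$$\frac{Ck}{\log n}\log^2\Big(e+\frac{n\log n}k\Big).$$

\emph{The remainder.} It has length at most $4k2^{-J}$, so it contributes at most $4k/\log n$.

The three contributions add up to at most $Cn\Gamma_n(k,w)$.\hfill$\Box$

\section{Relations with the FDR setting}

Suppose that independent $p$-values have law $P=\pi_0U(0,1)+(1-\pi_0)Q$, where $\pi_0$ is the proportion of true null hypotheses. Then $\alpha^*\le1-\pi_0$, and $\alpha^*$ is the identifiable part of the proportion of false ones. Thus $1-\hat\alpha$ is an upper confidence bound for $\pi_0$, with no assumption on $Q$. In particular, $Q$ need not be stochastically smaller than the uniform law. Dividing (\ref{oracle}) by $P_0(A)$ gives the following oracle inequality.

\begin{cor}
With probability at least $1-\gamma$,
$$0\le\alpha^*-\hat\alpha\le\inf\Big\{\frac{P(A)}{P_0(A)}-(1-\alpha^*)+C_\gamma\frac{\Gamma_n(k,P_0(A))}{P_0(A)}\Big\},$$
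where the infimum runs over all $k$ and all $A\in\A(k,1)$ with $P_0(A)>0$.
\end{cor}

The infimum tends to $0$ for every fixed $P$, because Borel sets are approximated by finite unions of intervals. Its speed reflects the structure of the contamination, which need not be known.

\begin{ex}{\em Rates for the index of fit.}\rm
\begin{itemize}
\item[i)] If $Q$ gives no mass to some interval of length $w$, wherever it lies, the error is at most of order $\sqrt{\log(e/w)/(nw)}+\log n/(nw)$. For fixed $w$ this is $n^{-1/2}$.
\item[ii)] If $P$ has a density on $[0,1]$ that is H\"older continuous of order $s\le1$, a short interval at its minimum gives the rate $(\log n/n)^{s/(2s+1)}$.
\item[iii)] If $Q$ gives no mass to a set of fixed length made of $k$ intervals, the error is at most of order $\Gamma_n(k,1)$. This tends to $0$ whenever $k=o(n\log n)$, and it proves the claim in Example \ref{comb}.\hfill$\Box$
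\end{itemize}
\end{ex}

\section{Conclusions}

We have found the order of the best possible accuracy in two basic problems of approximate validation. On the line, a single lower confidence bound for the index of fit is optimal over unions of any number of intervals and of any size. For discrete models, one formula gives the detection boundary for each model and each neighbourhood. Both results show that testing a contamination neighbourhood can be strictly easier than estimating a total variation distance, because the null constrains each cell from one side only.

The constants have not been optimized, and the procedures would need numerical calibration before being used in practice. Theorem \ref{optimal} concerns the worst case over contamination levels. Corollary \ref{worst} shows, in the discrete case, that very small levels are easier. Models with estimated parameters and two-sample versions are not treated here.

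\appendix
\section{Appendix}

\subsection{Construction of the tests}

We use two classical facts. First, an entire function of exponential type at most $\omega$ that is bounded by $M$ on the real axis is bounded by $Me^{\omega|\Im y|}$ at every complex $y$ (Phragm\'en--Lindel\"of; Boas, 1954, Theorem 6.2.4). Second, for $N\sim\Poi(\theta)$ the likelihood ratio of $\Poi(\theta+z)$ has the expansion
\begin{equation}\label{charlier}
e^{-z}(1+z/\theta)^N=\sum_{l\ge0}\frac{z^l}{\sqrt{l!\,\theta^l}}\,c_l(N),
\end{equation}
where the normalized Charlier polynomials $c_l$ form an orthonormal basis of $L^2(\Poi(\theta))$.

\begin{lemma}\label{unbiased}
Let $\Phi$ be entire and real on $\mathbb R$, with $\log|\Phi(z)|\le O(1+\sqrt{|z|})$. For $N\sim\Poi(\lambda/20)$ put $\hat\Phi=\sum_l\binom Nl20^l\Phi^{(l)}(0)$. Then
$$E\hat\Phi=\Phi(\lambda),\qquad\Var\,\hat\Phi=E|\Phi(z)-\Phi(\lambda)|^2,\qquad z=\lambda+\sqrt\lambda\,\zeta,$$
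where $\zeta$ is a centred, rotation invariant complex Gaussian variable with $E|\zeta|^2=20$. Moreover, $|\sqrt z-\sqrt\lambda|\le\min(|\zeta|,\lambda^{1/4}|\zeta|^{1/2})$.
\end{lemma}
\begin{proof}
By Cauchy's estimates the numbers $\Phi^{(l)}(0)$ are bounded, so $\hat\Phi=O(21^N)$ has all moments. It is unbiased because $E\binom Nl=(\lambda/20)^l/l!$. By (\ref{charlier}) and Parseval's identity, its variance is $\sum_{l\ge1}(20\lambda)^l\Phi^{(l)}(\lambda)^2/l!$. This equals the stated expectation, since the powers of $\zeta$ are orthogonal and $E|\zeta|^{2l}=20^ll!$. The last claim holds because the principal root satisfies $|\sqrt z+\sqrt\lambda|\ge\max(\sqrt\lambda,|\sqrt z-\sqrt\lambda|)$.
\end{proof}

\begin{lemma}\label{functions}
Let $\mu>0$, $W\ge1$, $1\le\bar\ell<\infty$ and $\bar t=1/W+\sqrt{\mu/W}/\bar\ell$. There is a function $G$ as in Lemma \ref{unbiased} such that, with $x=\lambda-\mu$ and $H(\lambda)=G(\lambda)+x$, for all $\lambda\ge0$:
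\begin{itemize}
\item[(a)] $x_--C\bar t\le G(\lambda)\le Ce^{\bar\ell/10}x_-$;
\item[(b)] $H(\lambda)\ge c\min(x^2/\bar t,|x|)$;
\item[(c)] if $\bar\ell\le2$, then $|\vartheta G(\lambda)-x_-|\le C\bar t$ for some $\vartheta\in(0,1]$ not depending on $\lambda$;
\item[(d)] $\Var\,\hat G\le C(1+\mu)e^{(\bar\ell+W)/10}$;
\item[(e)] $\Var\,\hat H\le C\bar t^{-2}(x^4+\lambda^2)\exp\big\{\big(\bar\ell+\min(W,(W^2\lambda)^{1/3})\big)/10\big\}$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\kappa\in(0,1/200]$ be an absolute constant to be fixed at the end. Until then, $c$ and $C$ do not depend on it. Put
$$m=\lceil\kappa\bar\ell\rceil,\qquad\omega=\kappa\sqrt W/m,\qquad t_0=\sqrt\mu/\omega+\omega^{-2}.$$
The ratio of $t_0/m^2$ to $\bar t$ is bounded above and below in terms of $\kappa$ alone.

\emph{A smooth sign function.} With $\chi(v)=(\sin v/v)^4$, the function
$$\psi(z)=\chi\big(\omega(\sqrt z-\sqrt\mu)\big)+\chi\big(\omega(\sqrt z+\sqrt\mu)\big)$$
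is even in $\sqrt z$, hence entire. Let $\phi(z)=\int_\mu^z\psi\big/\int_\mu^\infty\psi$. For $\lambda=y^2$, $y\ge0$, write $\sigma=\omega|y-\sqrt\mu|$. Then $\psi(\lambda)\le C(1+\sigma)^{-4}$, and $\psi(\lambda)\ge c$ if $\sigma\le1$. Also
\begin{equation}\label{sizes}
y\le\omega t_0(1+\sigma),\qquad|x|\le2t_0(1+\sigma)^2.
\end{equation}
Substituting $d\lambda=2y\,dy$ gives $\int_\mu^\infty\psi\asymp t_0$. Therefore $0\le\frac d{dy}\phi(y^2)\le C\omega(1+\sigma)^{-3}$, and integration yields
\begin{equation}\label{tails}
0\le1-\phi(\lambda)\le\frac C{(1+\sigma)^2}\ \ (x\ge0),\qquad0\le\phi(\lambda)-\phi(0)\le\frac C{(1+\sigma)^2}\ \ (x\le0).
\end{equation}
In particular $-C\le\phi\le1$ on $[0,\infty)$. Moreover, $\phi(\lambda)$ has the sign of $x$, and
\begin{equation}\label{slope}
|\phi(\lambda)|\ge c\min(|x|/t_0,1).
\end{equation}
This is clear for $\sigma\le1$. It extends by monotonicity, because $|x|\ge t_0/2$ when $\sigma=1$.

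\emph{Sharpening on one side.} Consider the polynomial of degree $m$
$$\Theta(v)=(1-v)\,\frac{1-T_m(1-2v)}{2m^2v},\qquad\Theta(\sin^2\theta)=\Big(\frac{\sin m\theta}{m\tan\theta}\Big)^2.$$
Using $\tan\theta\ge\theta$, we have on $(0,1]$
$$0\le\Theta(v)\le\frac{1-v}{m^2v},\qquad1-\Theta(v)\ge c\min(m^2v,1).$$
All roots of $\Theta$ lie in $(0,1]$, while $\Theta(0)=1$ and $\Theta'(0)=-(m^2+2)/3$. Hence $\Theta(v)\ge1+m^2|v|/3$ for $v\le0$, and the coefficients of $\Theta$ have absolute sum $\Theta(-1)\le6^m$. Define
$$G(\lambda)=-x\,\Theta(\phi(\lambda)),\qquad\text{so that}\qquad H(\lambda)=x\{1-\Theta(\phi(\lambda))\}.$$
Then (\ref{slope}) gives $H\ge c\min(m^2x^2/t_0,|x|)$. For $x\le0$ we have $x_-\le G\le C^mx_-$. For $x>0$, by (\ref{sizes})--(\ref{slope}),
$$0\le-G\le C\max(x,t_0)(1-\phi)/m^2\le Ct_0/m^2.$$
If $\bar\ell\le2$, then $m=1$ and $G=-x(1-\phi)$. With $\vartheta=1/(1-\phi(0))$, (\ref{sizes}) and (\ref{tails}) give $|\vartheta G-x_-|\le Ct_0$.

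\emph{Variances.} On $[-C,1]$ we have $|\Theta(v)|\le C^m(1-v)$ and $|\Theta'(v)|\le C^m$. So for real $y$, by (\ref{sizes}) and (\ref{tails}),
$$\Big|\frac d{dy}G(y^2)\Big|\le C^m\Big\{|y|(1-\phi)+|x|\,\Big|\frac d{dy}\phi(y^2)\Big|\Big\}\le C^m\omega t_0\le C^m\Big(\sqrt\mu+\frac m\kappa\Big).$$
The function $G(y^2)$ has exponential type at most $4m\omega=4\kappa\sqrt W$. Applying the Phragm\'en--Lindel\"of bound to its derivative, we find, with $z$ as in Lemma \ref{unbiased},
$$|G(z)-G(\lambda)|^2\le C^m(\mu+\kappa^{-2})\,|\zeta|^2e^{4\kappa(W+|\zeta|^2)}.$$

The same bound shows that $|\psi(z)|$ and $|\phi(z)|$ are at most $Ce^{4\omega|\Im\sqrt z|}$. The sublevel sets of $|\Im\sqrt z|$ are convex and contain $\mu$, so also $|\phi(z)|\le C|z-\mu|t_0^{-1}e^{4\omega|\Im\sqrt z|}$. Since $1-\Theta(v)$ is divisible by $v$,
$$|H(z)|\le C^mt_0^{-1}|z-\mu|^2e^{4\kappa\sqrt W|\Im\sqrt z|}.$$
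Lemma \ref{unbiased} and Young's inequality give $\sqrt W|\Im\sqrt z|\le\min(W,(W^2\lambda)^{1/3})+|\zeta|^2$, and $\Var\,\hat H\le E|H(z)|^2$. As $8\kappa<1/20$, all the Gaussian expectations involved are bounded.

Finally, choose $\kappa$ so small that each of the finitely many factors $C^m$ above is at most a constant times $e^{\bar\ell/10}$. This proves (a)--(e).
\end{proof}

\begin{proof}[Proof of Proposition \ref{upper}]
We use a sample of size $\Poi(n/20)$. It exceeds $n$ with probability at most $1/20$, and in that event we accept $H_0$. The counts are independent, with $N_i\sim\Poi(\lambda_i/20)$ and $\lambda_i=nP\{i\}$. With $x_i=\lambda_i-\mu_i$ we have $\sum x_i=n\alpha$ and $\sum x_{i-}=nD_\alpha(P)$. Write $\Psi_i=\Psi_r(\mu_i)$.

\emph{Active cells.} Call $i\ge2$ active if $\Psi_i<\mu_i$. Fix such a cell and drop the index. Then $\mu>t/u\ge1/(u\Lambda)$, so there are finitely many active cells, and $L\le\log(e+B\sqrt\Lambda)\le2\Lambda$. Consequently,
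$$L/2\le W\le\Lambda,\qquad W\le L\ \text{ if }\mu\ge L,\qquad W^2\mu\le L^3\ \text{ if }\mu<L.$$
Apply Lemma \ref{functions} with $\bar\ell=\min(\ell,L)$. These relations, together with $1/W\le1/\Lambda+\sqrt\mu L^{-3/2}$, show that $\bar t\asymp t$. Since $t\ge\sqrt\mu L^{-3/2}$,
\begin{equation}\label{budget}
r\Psi^3\ge\mu^2\Big(1+L^{-9/2}\frac B{u^2\sqrt\mu}\Big)\ge c\,\mu^2e^{L/2}.
\end{equation}

We choose $\Phi_i=0$ for the inactive cells $i\ge2$; for them $x_{i-}\le\mu_i=\Psi_i$. For the active cells we distinguish three cases.

\emph{Case I: $r\le n\eps$.} Here $u=1$ and $\ell\le2$. Take $\Phi=\vartheta G$. By (c), $|\Phi(\lambda)-x_-|\le C\Psi$.

\emph{Case II: $r>n\eps$ and $u=1$.} Take $\Phi=G$. By (a), $\Phi(\lambda)\ge x_--C\Psi$. Under $H_0$ we have $\sum\Phi_i(\lambda_i)\le Cr$. Indeed, $e^\ell n\eps=en\eps+B\le4r$ if $\eps>0$, and all $x_{i-}$ vanish if $\eps=0$.

In both cases $\Var\,\hat\Phi\le Cr\Psi$. For $\mu\ge L$, this follows from (d), (\ref{facts}) and (\ref{budget}):
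$$\Var\,\hat\Phi\le C\mu e^{L/5}\le C\mu^2e^{L/2}/\Psi^2\le Cr\Psi.$$
For $\mu<L$, (d) gives $\Var\,\hat\Phi\le C\Lambda e^{3\Lambda/10}\le CB/\Lambda\le Cr\Psi$.

\emph{Case III: $u>1$.} Now $n\alpha+n\eps\le B<r$. Take $\Phi=vH$ with $v=t/\Psi\le u$. Since $e^L\le(e+1)r/\sqrt\mu$, we have $(\mu^2/r)^{1/3}\le C\sqrt\mu\,e^{-L/3}\le Ct$, so $v\ge c$. By (b),
$$\Phi(\lambda)\ge c\min(x^2/\Psi,|x|)\ge c(x_--\Psi).$$
Under $H_0$, $\sum x_{i+}\le B$, and (a) gives $\sum\Phi_i(\lambda_i)\le CuB=Cr$ as in Case II. We claim that
\begin{equation}\label{varIII}
\Var\,\hat\Phi\le Cr\{\Psi+\Phi(\lambda)\}.
\end{equation}
We use $\Var\,\hat H\le2\Var\,\hat G+40\lambda$ and consider three ranges.
\begin{itemize}
\item $\mu\ge L$. Then $t\le3\sqrt\mu$ and $x_+\le C(H+t)$, so (d) gives $\Var\,\hat H\le C(\mu e^{L/5}+H)$. Now $v^2\mu e^{L/5}\le9\mu^2e^{L/2}/\Psi^2\le Cr\Psi$ by (\ref{budget}), and $v^2H\le r\Phi$.
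\item $\mu<L$ and $\lambda\le2\mu$. Then $x^4+\lambda^2\le C\mu^2L^2$ and $W^2\lambda\le2L^3$. So (e) gives $\Var\,\hat\Phi\le C\mu^2e^{L/2}/\Psi^2\le Cr\Psi$.
\item $\mu<L$ and $\lambda>2\mu$. Then $x\asymp\lambda$ and $1/\Lambda\le t\le C\sqrt\Lambda$, so $H\ge c\min(\lambda^2,\lambda)/\sqrt\Lambda$. Using (e) for $\lambda\le1$ and (d) for $\lambda>1$,
$$\Var\,\hat H\le C\min(\lambda^2,\lambda)\Lambda^2e^{3\Lambda/10}\le CBH.$$
Hence $\Var\,\hat\Phi\le CvB\Phi\le Cr\Phi$.
\end{itemize}
This proves (\ref{varIII}).

\emph{The test.} We estimate $x_{1-}$ from the other cells, by $Y=(20\sum_{i\ge2}N_i-n+\mu_1)_+$. With $g=(nD_\alpha(P)-n\eps)_+$,
$$E(Y-x_{1-})^2\le20(n-\lambda_1)\le20\{n(1-q_1+\alpha)+x_{1-}\}\le20(r^2+g).$$
Put
$$T=Y+\sum_{i\ge2}\hat\Phi_i,\qquad\bar T=x_{1-}+\sum_{i\ge2}\Phi_i(\lambda_i),\qquad R=r+\Sigma(r)\ge1.$$
Recall that $n\eps\le R$ in Cases II and III. In all three cases we have shown that
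$$\bar T-n\eps\le CR\ \text{ under }H_0,\qquad\bar T-n\eps\ge cg-CR\ \text{ when }g>0,$$
$$E(T-\bar T)^2\le CR\{R+g+(\bar T-n\eps)_+\}.$$
Reject when $T>n\eps+C_1R$. If $C_1$ is large, Chebyshev's inequality bounds the probability of this event under $H_0$ by $1/10$. If $g\ge C_2R$ with $C_2$ large, the margin $\bar T-n\eps-C_1R$ is at least $cg/2$, and $E(T-\bar T)^2$ is at most $CR$ times the margin. The probability of not rejecting is then at most $1/10$. Allowing for the event that the Poisson sample is too large, both errors are below $1/4$.
\end{proof}

\subsection{Lower bounds}

Given $\mu>0$ and two laws $\pi_0,\pi_1$ on $[-\mu,\infty)$, we write $\Hel^2$ for the squared Hellinger distance between the mixtures $\int\Poi(20(\mu+x))\,d\pi_j(x)$. Let $c_0=1/300$.

\begin{lemma}\label{moments}
Let $\pi_0,\pi_1$ be carried by $[-\min(\mu,M),M]$, with equal means and $\pi_0\{0\}\ge1/2$. Put $V=\int x^2\,d|\pi_1-\pi_0|$.
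\begin{itemize}
\item[(a)] If $M^2\le\mu$, then $\Hel^2\le C(V/\mu)^2$.
\end{itemize}
If the moments agree up to order $\lceil L\rceil+2$, where $L\ge1$, then:
\begin{itemize}
\item[(b)] $\Hel^2\le C(V/\mu)^2e^{-L}$ when $M\le c_0\sqrt{\mu L}$;
\item[(c)] $\Hel^2\le CVe^{-L}$ when $M\le c_0L$.
\end{itemize}
\end{lemma}
\begin{proof}
The moments of order $l\ge2$ differ by at most $VM^{l-2}$. The first mixture dominates $\frac12\Poi(20\mu)$, so (\ref{charlier}) gives
$$\Hel^2\le2\sum_{l\ge2}\frac{20^l}{l!\,\mu^l}\Big(\int x^l\,d(\pi_1-\pi_0)\Big)^2\le C\Big(\frac V\mu\Big)^2\sum_i\frac{(20M^2/\mu)^i}{i!}.$$
Here $i=l-2$ runs over the unmatched moments. This proves (a). It also proves (b), because $\sum_{i>L}(aL)^i/i!\le2e^{-L}$ for $a\le e^{-2}$.

For $|f|\le1$, the function $\lambda\mapsto Ef(\Poi(20\lambda))$ is entire, and its $l$-th derivative at $\mu$ is at most $40^l$ in absolute value. By Taylor's formula, the $L_1$ distance between the mixtures is at most $CV\sum_{i>L}(40M)^i/i!$. This distance dominates $\Hel^2$, which proves (c).
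\end{proof}

The next lemma joins priors for separate cells into priors on probabilities.

\begin{lemma}\label{glue}
Split the sample space into a set $S$, finitely many cells $i\in\mathcal I$, and a remainder. For $x=(x_i)_{i\in\mathcal I}$ let $P_x$ be a measure of total mass one with $nP_x(i)=\mu_i+x_i$ and $nP_x(S)=\lambda_S-\sum x_i$. Assume that the conditional laws on these sets, and the restriction to the remainder, do not depend on $x$. Under $\Pi_j$, $j=0,1$, let the $Z_i\ge-\mu_i$ be independent, with means not depending on $j$. Suppose that
$$\bar\lambda:=\lambda_S-\sum EZ_i\ge n/12,\qquad\sum E_jZ_i^2\le c_1n,\qquad\sum\Hel_i^2\le c_1,$$
where $c_1$ is a small absolute constant. If, for $j=0,1$, $P_Z$ is a probability in $H_j$ with $\Pi_j$-probability at least $0.9$, then no test has both error probabilities at most $1/4$.
\end{lemma}
\begin{proof}
Apply the test to the first $n$ points of a sample of size $\Poi(20n)$. There are too few points with probability at most $0.06$. Let $\mathbb Q_j$ be the law of this sample when $Z\sim\Pi_j$, except that the mean count in $S$ is frozen at $20\bar\lambda$.

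Recall that $d_{TV}(\Poi(a),\Poi(b))\le|a-b|/\sqrt b$. Given $Z$, freezing therefore changes the law by at most $C|\sum(Z_i-EZ_i)|/\sqrt n$, and this has mean at most $C\sqrt{c_1}$. Under $\mathbb Q_0$ and $\mathbb Q_1$ the counts are independent and sufficient, so $d_{TV}(\mathbb Q_0,\mathbb Q_1)\le\sqrt{c_1}$. The two maximal errors thus add up to at least $1-2(0.1+0.06)-C\sqrt{c_1}>1/2$.
\end{proof}

Our priors come from the following identity. Let $\nu$ be a signed measure with compact support in $\{|x|\ge2s\}$, where $s>0$, such that $\int Q\,d\nu=Q(-s)$ for all polynomials $Q$ of degree at most $K$. Then
\begin{equation}\label{Delta}
\Delta=\tfrac12\delta_{-s}+\Big(\tfrac12+\int\frac s{x-s}\,d\nu\Big)\delta_s-\Big(1+\int\frac sx\,d\nu\Big)\delta_0-\frac{s^2}{x(x-s)}\,\nu(dx)
\end{equation}
annihilates the polynomials of degree at most $K+2$. Indeed, in terms of divided differences,
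$$\int f\,d\Delta=s^2\Big(f[-s,0,s]-\int f[x,0,s]\,d\nu(x)\Big),$$
and $f[x,0,s]$ is a polynomial in $x$ of degree at most $K$. Note also that $|x(x-s)|\ge x^2/2$ on the support of $\nu$.

\begin{lemma}\label{poly}
Let $K\ge1$ be an integer, $0<M'\le M$ and $1\le\ell\le\infty$. Put $c_2=e^{-3}/16$ and
$$\theta=\max\{M/K^2,\ \sqrt{MM'}/(K\ell)\}.$$
For $0<s\le c_2\theta$ there is a signed measure $\nu$ on $[-M',M]\setminus(-c_2\theta,c_2\theta)$ such that $\int Q\,d\nu=Q(-s)$ whenever $\deg Q\le K$, with $|\nu|(\mathbb R)\le2$ and $|\nu|(-\infty,0)\le2e^{-\ell}$.
\end{lemma}
\begin{proof}
Suppose that $|Q|\le1$ on $[c_2\theta,M]$. If $\theta>M/K^2$, suppose also that $|Q|\le e^\ell$ on $[-M',-c_2\theta]$. By the Hahn--Banach and Riesz theorems it suffices to show that $|Q|\le2$ on $I=[-c_2\theta,c_2\theta]$. Let $Y=\max(1,\max_I|Q|)$. We show that $|Q'|\le4e^3Y/\theta$ on $I$. This gives $Y\le1+Y/2$, as required.

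If $\theta=M/K^2$, Markov's inequality on $[-c_2\theta,M]$ gives $|Q'|\le2K^2Y/M$, which is enough.

Otherwise $\ell<K\sqrt{M'/M}$, so $b:=\ell^2\theta/2\le M'/2$. On the disc $|z|\le b$, the Green function of the complement of $[-M',M]$ satisfies
$$\mathfrak g(z)\le\Big|\int_0^z\frac{dv}{\sqrt{(v+M')(v-M)}}\Big|\le\frac{2b}{\sqrt{MM'}}=\frac\ell K.$$
The Bernstein--Walsh inequality $|Q(z)|\le e^{K\mathfrak g(z)}\max_{[-M',M]}|Q|$ (Ransford, 1995) then gives $|Q|\le Ye^{2\ell}$ on this disc.

Now consider $Q(bv^2)$ on the upper half of the unit disc. It is bounded by $Y$ on the diameter and by $Ye^{2\ell}$ on the arc. The harmonic measure of the arc is $\frac2\pi\arg\frac{1+v}{1-v}\le\frac4\pi|v|$. By the maximum principle, $|Q(z)|\le Y\exp(3\ell\sqrt{|z|/b})$ for $|z|\le b$. Thus $|Q|\le e^3Y$ on $|z|\le\theta/2$, and Cauchy's estimate gives the bound on $Q'$.
\end{proof}

\begin{lemma}\label{priors}
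In the notation of Section 3, let $0<\mu\le r^2$ and $0<s\le\eta\Psi_r(\mu)$, where $\eta$ is smaller than an absolute constant. There are laws $\pi_0,\pi_1$ of a variable $Z\ge-\mu$, with equal means, such that $\pi_1\{-s\}=1/8$ and
$$E_jZ^2\le Cs^2,\qquad\Hel^2\le\frac{C\eta s}r,\qquad E_0|Z|\le\frac{C\eta s}u,\qquad E_0Z_-\le\frac{C\eta s}ue^{-\ell}.$$
If $B=1$, we can take $\pi_0=\delta_0$.
\end{lemma}
\begin{proof}
Let $\theta_1$ and $\theta_2$ be the values of $\theta$ in Lemma \ref{poly} for
$$(M_1,K_1)=(c_0\sqrt{\mu L},\lceil L\rceil),\qquad(M_2,K_2)=(c_0\Lambda,\lceil\Lambda\rceil),\qquad M_i'=\min(M_i,\mu).$$
Then $\theta_1\le\sqrt\mu$ and $\theta_2\le1$.

We claim that $t\le C(\theta_1+\theta_2)$. The first two terms of $t$ are of order $M_2/K_2^2$ and $M_1/K_1^2$. For the third,
$$\frac\mu W=\max\Big\{\frac\mu\Lambda,\ \min\Big(\frac\mu L,\frac{\mu^{3/2}}{L^{3/2}}\Big)\Big\},$$
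and the inner minimum is of order $M_1M_1'/K_1^2$. If $\mu\le\Lambda$, then $\mu/\Lambda\asymp M_2M_2'/K_2^2$. If $\mu>\Lambda$, then $L\le2\Lambda$, and $\mu/\Lambda$ is at most a constant times the inner minimum. The claim follows.

Hence $s\le\eta\mu$, and at least one of the inequalities
$$s\le C\eta(\mu^2/r)^{1/3},\qquad s\le C\eta\theta_1/u,\qquad s\le C\eta\theta_2/u$$
holds. By (\ref{facts}), the first one holds if $B=1$.

In the first case take $\pi_0=\delta_0$ and $\pi_1=\frac18(\delta_{-s}+\delta_s)+\frac34\delta_0$. Lemma \ref{moments}(a) gives $\Hel^2\le Cs^4/\mu^2\le C\eta s/r$.

In the other two cases, $s\le c_2\theta_i/10$ for small $\eta$. Take $\nu$ from Lemma \ref{poly} and form $\Delta$ as in (\ref{Delta}). The two integrals there are at most $2/9$ in absolute value. So $\Delta^+$ and $\Delta^-$ have equal masses, at most $2$, and $\Delta^-$ is carried by $\{0\}$ and the support of $\nu$. Let $\pi_1$ and $\pi_0$ be $\Delta^+/4$ and $\Delta^-/4$, completed to probabilities by an atom at $0$. Then
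$$\int x^2\,d|\Delta|\le Cs^2,\qquad E_0|Z|\le Cs^2/\theta_i,\qquad E_0Z_-\le Cs^2e^{-\ell}/\theta_i,$$
which gives the stated moment bounds.

For $i=1$ we have $s\le C\eta\sqrt\mu/u$ and $e^{-L}\le u^2\sqrt\mu/B$. Lemma \ref{moments}(b) gives $\Hel^2\le Cs^4e^{-L}/\mu^2\le C\eta^3s/r$. For $i=2$ we have $s\le C\eta/u$, and Lemma \ref{moments}(c) gives $\Hel^2\le Cs^2/B\le C\eta s/r$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{lower}]
If $q_1\ge1/3$, let $S=\{1\}$. Otherwise split the space into two sets of $P_0$-mass at least $1/3$, and let $S$ be one that contributes at most half of $\Sigma(r)$. In both cases $P_0(S^c)\ge(1-q_1)/3$ and $(1-\alpha)P_0(S)-\eps\ge1/12$.

Let $P$ give mass $(1-\alpha)P_0(S)-\eps$ to $S$, and be proportional to $P_0$ within $S$ and within $S^c$. (If $P_0(S^c)=0$, use any fixed law on $S^c$.) Obtain $P'$ by moving a mass $\rho=cr_0/n$ from $S$ to $S^c$, keeping the conditional laws. Then $D_\alpha(P)=\eps$ and $D_\alpha(P')=\eps+\rho$. Also $nP(S^c)\ge(r_0-1)^2/C$ and $r_0^2\le9n$. The squared Hellinger distance between $P^n$ and $P'^n$ is therefore at most
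$$n\min\{\rho,\rho^2/P(S^c)\}+12n\rho^2\le Cc.$$
For small $c$ this proves $n\rho_n^*\ge cr_0$.

Let $R=\min\{r,\Sigma(r)\}\le n$. We may now assume that $R\ge C_3r_0$ with $C_3$ large. Choose a spare cell $i_0\notin S$. Since $\Psi_i\le4r_0$ for $i\geq2$, there is a finite set $\mathcal I\subset S^c\setminus\{1,i_0\}$ with $\sum_{\mathcal I}\Psi_i\ge R/3$ and all these $\Psi_i$ positive. Choose $0<s_i\le\eta\Psi_i$ with $\sum s_i=\eta R/3$, and take independent $Z_i$ with the laws of Lemma \ref{priors}. By (\ref{facts}),
$$\sum E_jZ_i^2\le C\eta^2\sum_{\mathcal I}\mu_i\le C\eta^2\min(n,r_0^2),\qquad\sum\Hel_i^2\le C\eta^2.$$

Let $b=C\eta^2R/u$, with $C$ large, or $b=0$ if $B=1$. Let $b'=be^{-\ell}$. Then $|\sum EZ_i|\le b$, and by Markov's inequality the event
\begin{equation}\label{nullgood}
\sum|Z_i|\le b,\qquad\sum Z_{i-}\le b'
\end{equation}
has $\Pi_0$-probability at least $0.9$. We have $R/u\le B$ and $Be^{-\ell}\le n\eps$, and $B\le n\alpha+n\eps$ if $B>1$. So for small $\eta$, $b'\le n\eps$ and $b+b'\le n\alpha+n\eps$.

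Define $P_Z$ through the differences $x_i=nP_Z\{i\}-\mu_i$:
\begin{itemize}
\item $x_i=Z_i$ for $i\in\mathcal I$;
\item $x_{i_0}=n\alpha+n\eps-b-b'\ge0$;
\item on $S$, the $x_i$ are proportional to $q_i$, with sum $\xi=-n\eps+b+b'-\sum Z_i$;
\item $x_i=0$ elsewhere.
\end{itemize}
The total mass is one, $\bar\lambda\ge n/12$, and $nD_\alpha(P_Z)=\sum Z_{i-}+\xi_-$.

On the event (\ref{nullgood}) we have $\xi\ge-n\eps+b'$, so $P_Z$ is a probability in $H_0$. Under $\Pi_1$, Chebyshev's inequality gives, with probability at least $0.9$,
$$\sum Z_{i-}\ge\eta R/24-C\eta r_0,\qquad\Big|\sum Z_i\Big|\le b+C\eta r_0.$$
On this event $nP_Z(S)\ge n/12-C\eta r_0\ge0$, and
$$nD_\alpha(P_Z)\ge\sum Z_{i-}-\xi\ge n\eps+\eta R/24-3b-C\eta r_0\ge n\eps+\eta R/48,$$
provided that $\eta$ is a small absolute constant and $C_3$ is large. Lemma \ref{glue} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
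The classes $\A(k,w)$ increase with $k$ and $w$. So we may assume that $k\le n\log n$ and $w\le w_0$, where $w_0$ is a small absolute constant; this changes $\min\{w,\Gamma_n\}$ by at most a constant factor.

Split $\{F_0\le1/2\}$ into $K=\lceil k/w\rceil$ intervals of equal $P_0$-mass, and let $S=\{F_0>1/2\}$. We use laws $P_x$ as in Lemma \ref{glue}, proportional to $P_0$ on each of these sets, with $\mu_i=\mu=n/(4K)$ and $\lambda_S=3n/4$. In this proof put
$$L=\log(eK),\quad\ell=\log(e/w)\le L,\quad M=c_0\max(\sqrt{\mu L},L),\quad s=\eta\min(\mu,M\ell^2/L^2).$$

By Chebyshev's extremal property, a polynomial of degree at most $\lceil L\rceil$ that is bounded by $1$ on $[2s,M]$ satisfies
$$|Q(-s)|\le T_{\lceil L\rceil}\Big(1+\frac{6s}{M-2s}\Big)\le e^{C\sqrt\eta\,\ell}\le e^{\ell/4}$$
for small $\eta$. So evaluation at $-s$ is represented by a signed measure $\nu$ on $[2s,M]$ of total variation at most $e^{\ell/4}$. The corresponding $\Delta$ in (\ref{Delta}) is $\frac12\delta_{-s}$ plus a signed measure on $[0,M]$, and
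$$w\int(s^2+x^2)\,d|\Delta|\le Cs^2w^{3/4}.$$

For small $w_0$ the measures $40w\Delta^\pm$ have mass at most $1/2$. Complete them by an atom at $0$ to probabilities $\pi_1$ and $\pi_0$. Then $\pi_0$ is carried by $[0,M]$, $\pi_1\{-s\}=20w$, and $E_j|Z|\le C\eta\mu$. Moreover $s^2\le\eta^2\ell^4\mu$, and $s\le\eta\ell^2$ if $\mu<L$. As $\ell^4w^{3/4}$ is bounded,
$$E_jZ^2\le V\le C\eta^2\mu,\qquad\text{and}\qquad V\le C\eta^2\ \text{ if }\mu<L.$$
Lemma \ref{moments}(b) for $\mu\ge L$, and (c) for $\mu<L$, give $K\Hel^2\le C\eta^2$.

Use these priors independently in the $K$ intervals. For small $\eta$, we have $\sum|Z_i|\le n/2$ with probability at least $0.97$ under both. Under $\Pi_0$ this implies $P_Z\in\V_{1/2}(P_0)$. Under $\Pi_1$ the number of $i$ with $Z_i=-s$ is binomial with mean at least $20k$, so it is at least $k$ with probability at least $0.94$. The union $A$ of $k$ such intervals belongs to $\A(k,w)$, and $\frac12P_0(A)-P_Z(A)=ks/n$. By Lemma \ref{glue}, no test can detect the separation
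\begin{equation}\label{firstsep}
\frac{ks}n\ge c\min\Big\{w,\ \frac{\ell^2}{L^{3/2}}\sqrt{\frac{kw}n}+\frac{k\ell^2}{nL}\Big\}.
\end{equation}
This accounts for the first term of $\Gamma_n$.

For the second term, let $y=(n\log n)/k\ge1$ and apply (\ref{firstsep}) with
$$w'=\min\{w,\ \log^2(e+y)/y\}$$
in place of $w$. The corresponding logarithms satisfy $\ell'\ge c\log(e+y)$ and $L'\le C(\ell'+\log n)$. Since $\log(e+y)\le C\log n$,
$$\frac{k\ell'^2}{nL'}\ge c\,\frac{k\log^2(e+y)}{n\log n}\ge cw'.$$
So the separation $cw'$ cannot be detected either, and $\A(k,w')\subset\A(k,w)$. The larger of the two separations is at least $c\min\{w,\Gamma_n(k,w)\}$.
\end{proof}

\end{document}
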